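\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\Cube}{\Sigma_N}
\newcommand{\xs}{x^\star}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tav}{T_{\mathrm{av}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof that Averaged Annealed Glauber Dynamics\\
Reaches the Algorithmic Threshold for Tensor PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
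Tensor PCA asks for a hidden vector in $\{\pm1\}^N$, given its $k$-th tensor power plus Gaussian noise. Das and Schramm recently proved that Glauber dynamics, combined with annealing and time averaging, solves this problem from a random start at the same order of signal strength as the best known polynomial-time algorithms. We give a short, self-contained proof of their theorem. It covers every $k\ge3$, uses the same algorithms and parameters, and gives slightly stronger bounds. Two observations drive the proof. First, once the noise is fixed, the warm start for odd $k$ amounts to revealing a small set of coordinates of the hidden vector. Second, the probability of a trajectory is nearly log-convex in the signal strength.
\end{abstract}

\tableofcontents

\paragraph{Statement on AI Usage.} This paper was written by an AI system.

\section{Introduction}

Tensor principal components analysis (tensor PCA), introduced by Richard and Montanari~\cite{RM14}, is a standard test of the power of efficient algorithms in high-dimensional inference. We consider its version on the hypercube $\Cube\doteq\{\pm1\}^N$. For a fixed $k\ge3$ and a hidden $\xs\in\Cube$, the input is
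\[
  Y=\lambda N^{-\frac{k-1}{2}}(\xs)^{\otimes k}+G,
\]
where $G$ is obtained by symmetrizing a tensor $\widetilde G$ of independent standard Gaussians. An estimate $x$ is judged by its correlation $m(x)\doteq\langle x,\xs\rangle/N$. \emph{Weak recovery} means $m(x)\ge\rho$ for a constant $\rho>0$, and \emph{strong recovery} means $m(x)=1-o(1)$. When $k$ is even, $|m|$ replaces $m$.

Spectral and sum-of-squares methods succeed at $\lambda\asymp N^{(k-2)/4}$~\cite{RM14,HSS15}. This scale is conjectured to be optimal in polynomial time and is called the \emph{algorithmic threshold}. The guarantees for a randomly initialized local chain at one fixed temperature require the much larger scale $N^{(k-2)/2}$~\cite{BGJ20}. Das and Schramm~\cite{DS26a} showed that Glauber dynamics nevertheless reaches the algorithmic threshold if it is run twice: first at high temperature, and then at constant temperature from a rounded time average of the first run.

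Their analysis is long. For the first run it develops discrete Sobolev norms, a Bakry--\'Emery estimate and a Green operator. For the second it uses a disorder-dependent gauge transformation, a Girsanov theorem for marked point processes, and a contiguity estimate at stopping times. This leads to the question we address.

\begin{center}
\emph{Does the success of averaged annealed Glauber dynamics have a short, elementary proof?}
\end{center}

\subsection{Our Results}

We give such a proof for both algorithms of~\cite{DS26a}. They use continuous-time Glauber dynamics (Section~\ref{sec:glauber}) for the Hamiltonian
\[
  H(x)\doteq N^{-\frac{k-1}{2}}\langle Y,x^{\otimes k}\rangle=\Phi(x)+H_0(x),
\]
where $\Phi(x)\doteq N\lambda m(x)^k$ is the \emph{signal} and $H_0(x)\doteq N^{-\frac{k-1}{2}}\langle\widetilde G,x^{\otimes k}\rangle$ is the \emph{disorder}.

\begin{algo}[Ergodic average~\cite{DS26a}]\label{alg:one}\leavevmode
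\begin{enumerate}
\item From a uniformly random $\widetilde X_0$, run Glauber dynamics $(\widetilde X_t)$ for $H$ at inverse temperature $\beta_0$ until time $\Tav$.
\item Set $X_0\doteq\sgn\bigl(\frac1{\Tav}\int_0^{\Tav}\widetilde X_t\,dt\bigr)$.
\item From $X_0$, run Glauber dynamics $(X_t)$ for $H$ at inverse temperature $\beta$.
\end{enumerate}
\end{algo}

\begin{algo}[Augmented ergodic second moment~\cite{DS26a}]\label{alg:two}
Proceed as in Algorithm~\ref{alg:one}, but in Step~2 set $X_0\doteq\sgn(v)$, where $(v,v_0)\in\R^N\times[0,\infty)$ is a top unit eigenvector of
\[
  \bar M\doteq\frac1{\Tav}\int_0^{\Tav}(\widetilde X_t,1)(\widetilde X_t,1)^\top dt.
\]
\end{algo}

\begin{theorem}[Informal]\label{thm:informal}
Suppose that $\lambda$ is at least a large constant times $N^{(k-2)/4}$. Run Algorithm~\ref{alg:one} for odd $k\ge3$, or Algorithm~\ref{alg:two} for any $k\ge3$, with the parameters of~\cite{DS26a}. With probability $1-e^{-\Omega(\sqrt N)}$, the state $X_t$ has correlation $1-O(N^{-1/2}\log N)$ at all times from $\log N$ to $e^{\Omega(\sqrt N)}$.
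\end{theorem}

The formal statement, Theorem~\ref{thm:main}, implies both main theorems of Das and Schramm~\cite[Theorems~6.1 and~7.1]{DS26a}. We use no result of their paper. Apart from basic facts about finite Markov chains, the outside inputs are the three textbook tail bounds stated in Section~\ref{sec:prelim}. The table shows where the savings come from.

\begin{center}\small
\begin{tabular}{@{}p{0.17\linewidth}p{0.41\linewidth}p{0.35\linewidth}@{}}
\toprule
Step & Das and Schramm~\cite{DS26a} & This paper\\
\midrule
First phase & Sobolev norms, Bakry--\'Emery estimate, Green operator, matrix martingales & One scalar estimate for Fourier coefficients (Lemma~\ref{lem:entrywise})\\[3pt]
Dependence of $X_0$ on $H_0$ & Gaussian conditioning, random gauge, change of measure on the environment & Condition on $H_0$ and on a few coordinates of $\xs$ (Section~\ref{sec:escape-proof})\\[3pt]
Disorder drift & Girsanov's theorem and adaptive contiguity at stopping times & A pointwise inequality and a union bound (Lemma~\ref{lem:paths})\\[3pt]
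Case analysis & Two regimes of $\lambda$ for odd $k$, and a boosting theorem for each parity & One regime, and one counting argument (Proposition~\ref{prop:boost})\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Prior Work}

\paragraph{Averaged annealed chains.} The algorithms and the recovery theorem are due to Das and Schramm~\cite{DS26a}, whose proof is the only earlier one we know. Their sequel~\cite{DS26b} carries the same strategy to the sphere. We keep several of their ideas. They observed that high temperature time averages estimate the lowest Fourier levels of $H$. They bounded the effect of the disorder by passing, through Cauchy--Schwarz, to a dynamics that does not see $\xs$, which they call \emph{reverse planting}. They also took a union bound over possible warm starts, and our Lemma~\ref{lem:drift} repackages their drift estimates. What we add is the description of the warm start by revealed coordinates, a form of reverse planting that needs only finite sums at deterministic times, and shorter arguments for the first phase and for boosting.

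\paragraph{Local algorithms and averaging.} Richard and Montanari~\cite{RM14} studied how much side information iterative methods need. Ben Arous, Gheissari and Jagannath~\cite{BGJ20} analyzed Langevin dynamics through the pure-noise dynamics and the finite-time blow-up of $\dot m=\lambda m^{k-1}$. Our doubling argument is a discrete form of that blow-up. Warm starts from partial traces or averaged gradients appear in~\cite{ADGM17,BCR20,LSTZ25}. Before~\cite{DS26a}, Wei, Damian and Lee~\cite{WDL26} showed that time averages of high temperature Langevin dynamics on the sphere compute such estimators.

\paragraph{Probabilistic tools.} Lemma~\ref{lem:time-average} is a standard deviation bound for Markov chains~\cite{Lez98,Wu00,CG08}, which we combine with the perturbation argument of Holley and Stroock~\cite{HS87}. Lemma~\ref{lem:paths} is a close relative of the composition and probability preservation inequalities for R\'enyi divergence~\cite{Mir17}. Our use of it follows a principle from adaptive data analysis~\cite{DFH15}: a process that learns little about a random vector cannot find a statistic on which that vector is atypical.

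\subsection{Discussion and Open Problems}

Our two results on the second phase, Propositions~\ref{prop:escape} and~\ref{prop:boost}, hold for every deterministic disorder whose gradient has norm $O(\sqrt N)$. They may therefore be useful in models with other noise. On the other hand, our treatment of the first phase is specific to the very high temperature used in the main theorem. It does not replace the auxiliary averaging bounds for general Hamiltonians in~\cite[Section~5]{DS26a}. The questions raised in that paper about a shorter averaging time and about small constant multiples of the threshold are not addressed here.

\subsection*{Organization}

Section~\ref{sec:sketch} outlines the argument, and Section~\ref{sec:prelim} sets up notation and basic estimates. Section~\ref{sec:warm} describes the warm start. Section~\ref{sec:escape} proves weak recovery for odd $k$, and Section~\ref{sec:strong} states and proves the main theorem. Two routine lemmas are proved in Appendix~\ref{app}.

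\section{Proof Sketch}\label{sec:sketch}

We outline the hardest case, in which $k$ is odd and $\lambda=KN^{(k-2)/4}$ for a large constant $K$.

\subsection{The Warm Start as Side Information}

At inverse temperature $\beta_0$, the Gibbs measure is within a factor $1+o(1)$ of the uniform measure at every point. The first phase therefore has a constant spectral gap, and its time averages concentrate. After rescaling, the average of spin $i$ is very close to $a\xs_i+g_i$. Here $a\asymp KN^{-1/4}$, and the $g_i$ are independent standard Gaussians determined by $H_0$.

Now fix $H_0$. If $|g_i|<a$, the sign of $a\xs_i+g_i$ is $\xs_i$. If $|g_i|>a$, the sign does not depend on $\xs$. So the warm start copies $\xs$ on a set $R$ of about $aN$ coordinates, which is determined by $H_0$ alone, and ignores $\xs$ elsewhere. Estimation error matters only when $|g_i|\approx a$. There are so few such coordinates that we can take a union bound over all their signs. By symmetry, we may treat $\xs$ as uniformly random outside $R$.

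\subsection{Controlling the Disorder by Log-Convexity}

At a small correlation $r$, the signal pushes $m$ upward at a rate of order $h=\lambda r^{k-1}$, which is much larger than $r$ when $r\gtrsim a$. The disorder contributes a drift $D(x)$, which is an average of the signs $\xs_i$ with bounded weights. We must exclude $D<-\delta h$ for a small constant $\delta$.

If the signal is switched off, the trajectory is independent of $\xs$ outside $R$, and this event has probability $e^{-\Omega(N\delta^2h^2)}$. To switch the signal on, let $\Prb_\theta$ be the law of $\tau N$ updates for $H_0+\theta\Phi$. Every trajectory $\omega$ whose correlation stays $O(r)$ satisfies
\[
  \Prb_1(\omega)\le e^{O(\tau Nh^2)}\sqrt{\Prb_0(\omega)\,\Prb_2(\omega)}.
\]
The loss and the gain are both exponential in $Nh^2$. Hence one small constant $\tau$ makes the event unlikely under $\Prb_1$ at every scale $r$. And $\tau N$ updates suffice, because the correlation doubles in time $O(r+1/(\lambda r^{k-2}))$, and these times have a small sum.

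\subsection{From Weak to Strong Recovery}

Once the correlation is a positive constant, an update writes a wrong spin with probability $O(\lambda^{-2})=O(N^{-1/2})$. In time $\frac12\log N$, all but $O(\sqrt N)$ sites are updated, and only $O(\sqrt N\log N)$ updates are wrong. For even $k$, the first phase already gives constant correlation, and only this last step is needed.

\section{Notation and Preliminaries}\label{sec:prelim}

We fix $k\ge3$, $\beta>0$ and $\vartheta\in(0,1)$. The positive constants $c,C,K$ depend only on $\beta$ and $k$, and $c,C$ may change between lines. We assume throughout that $\lambda\ge KN^{(k-2)/4}$ with $K\ge4$ sufficiently large; in particular $\lambda\ge N^{1/4}$. The two parameter settings of~\cite{DS26a} are:
\begin{itemize}
\item[(I)] Algorithm~\ref{alg:one}, with $k$ odd, $\beta_0\asymp\lambda^{-1}N^{-\frac k2-\vartheta}$ and $\Tav\asymp N^{2k+4\vartheta}$;
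\item[(II)] Algorithm~\ref{alg:two}, with $k$ arbitrary, $\beta_0\asymp\lambda^{-1}N^{-\frac{k+1}2-\vartheta}$ and $\Tav\asymp N^{2k+2+4\vartheta}$.
\end{itemize}
The constants hidden in these settings are arbitrary but fixed, and those in $\lesssim$ and $O(\cdot)$ may depend on them. We take $N$ large in terms of all fixed constants.

We use the following standard tail bounds.
\begin{itemize}
\item \emph{Azuma--Hoeffding.} A martingale with $M_0=0$ and increments bounded in absolute value by $d$ satisfies $\Prb[\max_{j\le n}M_j\ge t]\le e^{-t^2/(2nd^2)}$ for $t>0$.
\item \emph{Chernoff.} A binomial or Poisson variable with mean $\nu$ is at least $2\nu$ with probability at most $e^{-\nu/3}$, and at most $\nu/2$ with probability at most $e^{-\nu/8}$.
\item \emph{Gaussian matrices}~\cite[Corollary~4.4.8]{Ver18}. A symmetric $N\times N$ matrix $\Gamma$ with zero diagonal and independent standard Gaussians above the diagonal satisfies $\|\Gamma\|_\op\le C\sqrt N$ with probability at least $1-4e^{-N}$, for a universal constant $C$.
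\end{itemize}

\subsection{Fourier Coefficients of the Hamiltonian}

Let $\pi$ be the uniform measure on $\Cube$. We write $\|\cdot\|_\pi$ for the norm of $L^2(\pi)$ and $\|\cdot\|$ for the Euclidean norm. For $S\subseteq[N]$, put $\chi_S(x)\doteq\prod_{i\in S}x_i$ and $\widehat f(S)\doteq\E_\pi[f\chi_S]$. The discrete derivatives are $\partial_if\doteq\frac12(f|_{x_i=1}-f|_{x_i=-1})$, and $\nabla f\doteq(\partial_if)_{i\le N}$. Since $\partial_if=\sum_{S\ni i}\widehat f(S)\chi_{S\setminus\{i\}}$, Parseval's identity gives the Poincar\'e inequality $\Var_\pi f\le\E_\pi\|\nabla f\|^2$.

Each tuple $(i_1,\dots,i_k)\in[N]^k$ satisfies $x_{i_1}\cdots x_{i_k}=\chi_S(x)$, where $S$ is the set of indices that occur an odd number of times. The sets that arise are those with $|S|\le k$ and $|S|\equiv k\pmod 2$. Call them \emph{admissible}, and let $N^{k-1}w_{|S|}$ be the number of tuples that give $S$. Grouping the terms of $H$ by $S$, we see that $\widehat H(S)=0$ unless $S$ is admissible, in which case
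\begin{equation}\label{eq:fourier}
  \widehat H(S)=\lambda w_{|S|}\,\chi_S(\xs)+\sqrt{w_{|S|}}\;g_S .
\end{equation}
The $g_S$ are independent standard Gaussians, because they are normalized sums of disjoint sets of entries of $\widetilde G$. We abbreviate $g_i\doteq g_{\{i\}}$. The weights satisfy
\begin{equation}\label{eq:weights}
  w_1\ge N^{-\frac{k-1}2}\ \ (k\text{ odd}),\qquad
  w_2\ge N^{-\frac k2}\ \ (k\text{ even}),\qquad
  \sum_{S\ni i}w_{|S|}\le k .
\end{equation}
For the first two bounds, count the tuples that list $S$ and then $(k-|S|)/2$ pairs $(j,j)$. For the third, note that at most $kN^{k-1}$ tuples contain $i$.

The next lemma is a union bound, proved in Appendix~\ref{app:regular}.

\begin{lemma}[Regularity of the Disorder]\label{lem:regular}
With probability at least $1-e^{-c\sqrt N}$, we have $\max_S|g_S|\le N^{1/4}$ and
\begin{equation}\label{eq:gradient}
  \max_{x\in\Cube}\|\nabla H_0(x)\|^2\le8k^2N .
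\end{equation}
\end{lemma}

For the signal, flipping one spin changes $m$ by $2/N$, so the mean value theorem gives
\begin{equation}\label{eq:signal}
  \xs_i\,\partial_i\Phi(x)=k\lambda t^{k-1}
  \quad\text{for some $t\in[-1,1]$ with }|t-m(x)|\le2/N .
\end{equation}

\subsection{Glauber Dynamics}\label{sec:glauber}

Glauber dynamics for $H$ at inverse temperature $\beta$ makes updates at the times of a Poisson process of rate $N$. An update from state $x$ picks a uniform site $i$ and writes $z\in\{\pm1\}$ there with probability $q(z\mid\partial_iH(x))$, where
\[
  q(z\mid y)\doteq\frac{e^{\beta zy}}{2\cosh(\beta y)} .
\]
The new spin has mean $\tanh(\beta\partial_iH(x))$. The chain is reversible for the Gibbs measure, which is proportional to $e^{\beta H}$. We need one standard fact about time averages, whose short proof is recalled in Appendix~\ref{app:time-average}.

\begin{lemma}[Concentration of Time Averages]\label{lem:time-average}
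Let $(U_t)$ be a continuous-time chain on a finite set, reversible for a probability measure $\mu$ of full support. Suppose that its generator satisfies $-\E_\mu[\varphi\mathcal L\varphi]\ge\frac12\Var_\mu\varphi$ for all $\varphi$, and that the law of $U_0$ is at most $2\mu$. If $|f|\le1$ and $r,T>0$, then
\[
  \Prb\Bigl[\Bigl|\frac1T\int_0^Tf(U_t)\,dt-\E_\mu f\Bigr|\ge r\Bigr]\le4e^{-r^2T/32}.
\]
\end{lemma}

\subsection{The Drift of the Correlation}

Define
\[
  b(x)\doteq\frac1N\sum_{i=1}^N\xs_i\tanh(\beta\partial_iH(x)),\qquad
  D(x)\doteq\frac1N\sum_{i=1}^N\xs_i\tanh(\beta\partial_iH_0(x)).
\]
An update from $x$ changes $m$ by $(b(x)-m(x))/N$ in expectation. It writes a spin that disagrees with $\xs$ with probability $(1-b(x))/2$.

\begin{lemma}[Lower Bounds on the Drift]\label{lem:drift}
There are constants $C_1\ge1$ and $\delta\in(0,\frac12]$, depending only on $\beta$ and $k$, with the following property. Let $H_0$ be any function satisfying \eqref{eq:gradient}, let $m(x)\ge4/N$, and put $h\doteq\lambda m(x)^{k-1}$. Then:
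\begin{enumerate}
\item $b(x)\ge1-C_1/h^2$.
\item If $D(x)\ge-\delta h$, then $b(x)\ge\delta\min\{h,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y_i\doteq\xs_i\partial_iH_0(x)$ and $s\doteq k2^{1-k}h\le h$. By \eqref{eq:signal} we have $\xs_i\partial_i\Phi(x)\ge s$. Hence
\[
  b(x)\ge\frac1N\sum_i\tanh(\beta(y_i+s)),\qquad
  D(x)=\frac1N\sum_i\tanh(\beta y_i),\qquad
  \frac1N\sum_iy_i^2\le8k^2 .
\]
The quantity $1-\tanh(\beta(y_i+s))$ is at most $2\le8y_i^2/s^2$ if $|y_i|\ge s/2$, and at most $2e^{-\beta s}\le2/(\beta s)^2$ otherwise. Averaging over $i$ proves the first claim.

Let $h_*\doteq\sqrt{2C_1}$. If $h\ge h_*$, the first claim gives $b(x)\ge\frac12\ge\delta$. Suppose that $h<h_*$. Every difference $\tanh(\beta(y_i+s))-\tanh(\beta y_i)$ is nonnegative. At least half of the indices have $|y_i|\le4k$, and for these the difference is at least $\beta s/\cosh^2(\beta(4k+h_*))$. Thus $b(x)\ge D(x)+2\delta h$ for a small enough $\delta$, which proves the second claim.
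\end{proof}

\section{The Warm Start from High Temperature Averages}\label{sec:warm}

This section proves the following description of $X_0$. Put $\eps\doteq N^{-1/4-\vartheta/2}$.

\begin{theorem}[Structure of the Warm Start]\label{thm:warm}
In settings \textup{(I)} and \textup{(II)}, the following holds with probability at least $1-e^{-c\sqrt N}$.
\begin{enumerate}
\item If $k$ is odd, then $X_0=\sgn(\widehat u)$ for a vector $\widehat u$ with $|\widehat u_i-\widehat H(\{i\})|\le\eps\lambda w_1$ for all $i$.
\item If $k$ is even, then $|m(X_0)|\ge\frac12$.
\end{enumerate}
\end{theorem}

\subsection{Estimating the Fourier Coefficients}

Put $\kappa\doteq\beta_0\lambda$. In both settings, $\kappa\lesssim N^{-3/2}$ and $\Tav\asymp\kappa^{-4}$.

\begin{lemma}[Entrywise Estimate]\label{lem:entrywise}
There is a deterministic $\Delta\lesssim\lambda\kappa N^{1/4}$ such that, with probability at least $1-e^{-c\sqrt N}$, every set $S$ of size one or two satisfies
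\[
  \Bigl|\frac1{\beta_0\Tav}\int_0^{\Tav}\chi_S(\widetilde X_t)\,dt-\widehat H(S)\Bigr|\le\Delta .
\]
\end{lemma}

\begin{proof}
Fix a disorder in the event of Lemma~\ref{lem:regular}. Let $\mu$ be the Gibbs measure at inverse temperature $\beta_0$, and let $\psi\doteq d\mu/d\pi$. We compare the time average with $\E_\mu\chi_S$, and then $\E_\mu\chi_S$ with $\beta_0\widehat H(S)$.

By \eqref{eq:gradient} and \eqref{eq:signal}, $\beta_0|\partial_iH|\lesssim\beta_0(\lambda+\sqrt N)\lesssim\kappa N^{1/4}\lesssim N^{-5/4}$. So $\beta_0H$ varies by $O(N^{-1/4})$ over the whole cube. It follows that $\psi=1+o(1)$ and that each spin flips at rate $\frac12+o(1)$, uniformly. Consequently, for every $\varphi$,
\[
  -\E_\mu[\varphi\mathcal L\varphi]=(1+o(1))\,\E_\pi\|\nabla\varphi\|^2
  \ge(1-o(1))\Var_\pi\varphi\ge\tfrac12\Var_\mu\varphi .
\]
Apply Lemma~\ref{lem:time-average} with $r=N^{1/4}\Tav^{-1/2}\lesssim\kappa^2N^{1/4}$. Except with probability $4N^2e^{-\sqrt N/32}$, the time average of each $\chi_S$ in question is within $r$ of $\E_\mu\chi_S$.

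Next pick $i\in S$. Conditioning on all spins other than $x_i$ gives the first of the identities
\[
  \E_\mu\chi_S=\E_\pi\bigl[\psi\,\chi_{S\setminus\{i\}}\tanh(\beta_0\partial_iH)\bigr],\qquad
  \beta_0\widehat H(S)=\E_\pi\bigl[\chi_{S\setminus\{i\}}\,\beta_0\partial_iH\bigr].
\]
Since $|\tanh y|\le|y|$ and $|\tanh y-y|\le y^2$, we obtain
\begin{equation}\label{eq:bias}
  |\E_\mu\chi_S-\beta_0\widehat H(S)|
  \le\beta_0\|\psi-1\|_\pi\|\partial_iH\|_\pi+\beta_0^2\|\partial_iH\|_\pi^2 .
\end{equation}
We have $|\partial_i\Phi|\le k\lambda$ and $\|\partial_iH_0\|_\pi^2=\sum_{S'\ni i}w_{|S'|}g_{S'}^2\le k\sqrt N$, so $\|\partial_iH\|_\pi\lesssim\lambda$. Also, $\psi\propto e^{\beta_0H}$ and $\psi\le2$ imply $|\psi(x)-\psi(x')|\le2\beta_0|H(x)-H(x')|$. Using $\E_\pi m^{2k}\le\E_\pi m^4\le3/N^2$ for the signal and the Poincar\'e inequality for the disorder, we get
\[
  \|\psi-1\|_\pi=\sqrt{\Var_\pi\psi}\le2\beta_0\sqrt{\Var_\pi H}
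  \lesssim\beta_0(\lambda+\sqrt N)\lesssim\kappa N^{1/4}.
\]
So the right side of \eqref{eq:bias} is also $O(\kappa^2N^{1/4})$. Add the two errors and divide by $\beta_0=\kappa/\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:warm}}

\begin{proof}
Work on the event of Lemma~\ref{lem:entrywise}, and write
\[
  B\doteq\beta_0^{-1}(\bar M-I)=\begin{pmatrix}A&u\\u^\top&0\end{pmatrix}.
\]
Then $A_{ii}=0$, $|A_{ij}-\widehat H(\{i,j\})|\le\Delta$ for $i\ne j$, and $|u_i-\widehat H(\{i\})|\le\Delta$.

\emph{Setting \textup{(I)}.} Here $X_0=\sgn(u)$, and \eqref{eq:weights} gives $\Delta\lesssim N^{-1/4-\vartheta}\lambda w_1$. Take $\widehat u=u$.

\emph{Setting \textup{(II)}, $k$ odd.} Now $\kappa$ is smaller by a factor of order $\sqrt N$, so $3\sqrt N\Delta\le\eps\lambda w_1$. Pairs are not admissible, so $|A_{ij}|\le\Delta$. Except with probability $e^{-N/16}$, at least $N/4$ indices have $\xs_ig_i\ge0$. By \eqref{eq:fourier}, each of them has $|u_i|\ge\lambda w_1/2$. Hence
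\[
  \|u\|\ge\tfrac14\sqrt N\lambda w_1,\qquad \|A\|_\op\le N\Delta=o(\|u\|).
\]
Testing $B$ on $(u/\|u\|,1)$ shows that its top eigenvalue $\nu$ is at least $\|u\|-\|A\|_\op>0$. The eigenvector equation reads $\nu v=Av+v_0u$. Taking norms gives $v_0\ge(1-o(1))\|v\|$, and therefore $v_0\ge\frac12$. Take
\[
  \widehat u\doteq\frac{\nu}{v_0}\,v=u+\frac{Av}{v_0}.
\]
This vector has the same signs as $v$. Since $|(Av)_i|\le\sqrt N\Delta$, it satisfies $|\widehat u_i-\widehat H(\{i\})|\le3\sqrt N\Delta\le\eps\lambda w_1$.

\emph{Setting \textup{(II)}, $k$ even.} Singletons are not admissible, and \eqref{eq:weights} gives $\Delta=o(\lambda w_2)$ and $\lambda\sqrt{Nw_2}\ge K$. Let $\Gamma$ have entries $g_{\{i,j\}}$ and zero diagonal, and let $z\doteq(\xs/\sqrt N,0)$. By \eqref{eq:fourier}, except with probability $4e^{-N}$,
\[
  \Bigl\|\frac{B}{N\lambda w_2}-zz^\top\Bigr\|_\op
  \le\frac1N+\frac{\|\Gamma\|_\op}{N\lambda\sqrt{w_2}}+\frac{(N+1)\Delta}{N\lambda w_2}
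  \le\frac CK+o(1)\le\frac1{16}.
\]
Comparing the Rayleigh quotients of $y\doteq(v,v_0)$ and $z$ gives $\langle y,z\rangle^2\ge\frac78$. So $\|y-\sigma z\|^2\le\frac14$ for some sign $\sigma$. Each index with $\sgn(v_i)\ne\sigma\xs_i$ contributes at least $1/N$ to this squared distance. There are thus at most $N/4$ such indices, and $|m(X_0)|\ge\frac12$.
\end{proof}

\section{Weak Recovery at the Algorithmic Threshold for Odd \texorpdfstring{$k$}{k}}\label{sec:escape}

With $\delta$ from Lemma~\ref{lem:drift}, define
\[
  \tau\doteq\min\Bigl\{1,\frac{\delta^2}{16\beta^2k^29^{k-1}}\Bigr\},\qquad
  \rho\doteq\frac{\delta\tau}{32},
\]
and assume that $K\ge4^{k-2}/\rho$. The aim of this section is the following result.

\begin{theorem}[Weak Recovery within $N$ Updates]\label{thm:escape}
Let $k$ be odd. In settings \textup{(I)} and \textup{(II)}, with probability at least $1-e^{-c\sqrt N}$, the second phase reaches $\{m\ge\rho\}$ within $N$ updates.
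\end{theorem}

Time is discrete in this section. We write $Z_n$ for the state after $n$ updates, and $m_n\doteq m(Z_n)$.

\subsection{Comparing Three Path Measures}

\begin{lemma}[Approximate Log-Convexity]\label{lem:paths}
Fix a function $H_0$, a starting point $Z_0$ and an integer $n\ge0$, and let $\xs$ have any distribution. For $\theta\in\{0,1,2\}$, let $\Prb_\theta$ be the joint law of $\xs$ and the first $n$ updates of Glauber dynamics for $H_0+\theta\Phi$. Let $E$ be an event on which $|\partial_i\Phi(Z_j)|\le s$ for all $i$ and all $j<n$. Then
\[
  \Prb_1(E)\le e^{n\beta^2s^2/2}\sqrt{\Prb_0(E)} .
\]
\end{lemma}

\begin{proof}
The second derivative of $y\mapsto\log q(z\mid y)$ lies in $[-\beta^2,0]$. Hence, for $|t|\le s$,
\[
  q(z\mid y+t)\le e^{\beta^2s^2/2}\sqrt{q(z\mid y)\,q(z\mid y+2t)} .
\]
An outcome $\omega$ consists of $\xs$ and the sites and spins $(i_j,z_j)_{j\le n}$ of the updates. These determine $Z_1,\dots,Z_n$, and
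\[
  \Prb_\theta(\omega)=\Prb(\xs)\prod_{j=1}^n\frac1N\,
  q\bigl(z_j\mid\partial_{i_j}H_0(Z_{j-1})+\theta\,\partial_{i_j}\Phi(Z_{j-1})\bigr).
\]
Therefore $\Prb_1(\omega)\le e^{n\beta^2s^2/2}\sqrt{\Prb_0(\omega)\Prb_2(\omega)}$ for every $\omega\in E$. Sum over $E$, apply Cauchy--Schwarz, and use $\Prb_2(E)\le1$.
\end{proof}

\subsection{Recovery from a Few Revealed Coordinates}

\begin{proposition}[Weak Recovery from Side Information]\label{prop:escape}
Fix a function $H_0$ satisfying \eqref{eq:gradient}, a point $Z_0\in\Cube$, and a set $R\subseteq[N]$ of size $\alpha N$ with $\alpha\ge N^{-1/4}$. Let $\xs$ be uniform among the points that agree with $Z_0$ on $R$. With probability at least $1-e^{-cN\alpha^2}$, Glauber dynamics for $H_0+\Phi$ started at $Z_0$ reaches $\{m\ge\rho\}$ within $\tau N$ updates.
\end{proposition}

\begin{proof}
Our assumption on $K$ gives
\begin{equation}\label{eq:large}
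  \lambda r^{k-2}\ge\frac1\rho\ge\frac{32}\delta\qquad\text{for all }r\ge\frac\alpha4 .
\end{equation}

\emph{Step 1: Three likely events.} The initial correlation $m_0$ is $\alpha$ plus a sum of at most $N$ independent uniform terms $\pm1/N$. Next, put
\[
  \bar m_n\doteq m_0+\frac1N\sum_{j<n}\bigl(b(Z_j)-m_j\bigr).
\]
Given $\xs$, the difference $m_n-\bar m_n$ is a martingale with increments bounded by $4/N$. By two applications of Azuma--Hoeffding, except with probability $3e^{-cN\alpha^2}$,
\begin{equation}\label{eq:good}
  m_0\ge\frac\alpha2\qquad\text{and}\qquad\max_{n\le N}|m_n-\bar m_n|\le\frac\alpha8 .
\end{equation}

The third event concerns $D$. For an integer $0\le n\le\tau N$ and a multiple $r$ of $1/N$ in $[\alpha/4,1]$, put $h\doteq\lambda r^{k-1}$ and
\[
  E_{n,r}\doteq\Bigl\{\max_{j\le n}|m_j|\le2r\ \text{ and }\ D(Z_n)<-\delta h\Bigr\}.
\]
By \eqref{eq:large}, $\delta h\ge8\alpha$. The indices in $R$ contribute at least $-\alpha$ to $D(Z_n)$, so on $E_{n,r}$ the other indices contribute less than $-\delta h/2$. Under $\Prb_0$, the state $Z_n$ is independent of the uniform signs $(\xs_i)_{i\notin R}$. Conditioning on $Z_n$ and applying Azuma--Hoeffding gives $\Prb_0(E_{n,r})\le e^{-N\delta^2h^2/8}$.

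On $E_{n,r}$, \eqref{eq:signal} gives $|\partial_i\Phi(Z_j)|\le k\lambda(2r+2/N)^{k-1}\le k3^{k-1}h$ for $j\le n$. By Lemma~\ref{lem:paths} and the choice of $\tau$,
\[
  \Prb_1(E_{n,r})\le\exp\Bigl(\frac{\tau N\beta^2k^29^{k-1}h^2}2-\frac{N\delta^2h^2}{16}\Bigr)
  \le e^{-N\delta^2h^2/32}\le e^{-2N\alpha^2}.
\]
There are at most $N(N+1)$ pairs $(n,r)$, and $N\alpha^2\ge\sqrt N$. So with probability at least $1-e^{-cN\alpha^2}$, \eqref{eq:good} holds and no $E_{n,r}$ occurs. The rest of the proof is deterministic. Fix such an outcome, and suppose for contradiction that $m_n<\rho$ for all $n\le\tau N$.

\emph{Step 2: The drift stays positive.} We show by induction on $n\le\tau N$ that
\begin{equation}\label{eq:positive}
  b(Z_n)-m_n\ge\frac\delta2\min\{\lambda m_n^{k-1},1\}.
\end{equation}
Assume that the drift $b(Z_j)-m_j$ is nonnegative for all $j<n$. Then $\alpha/2\le\bar m_0\le\dots\le\bar m_n$, and \eqref{eq:good} gives
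\begin{equation}\label{eq:sandwich}
  \tfrac34\bar m_j\le m_j\le\tfrac54\bar m_j\qquad\text{for all }j\le n .
\end{equation}
In particular $m_n\ge\alpha/4$, and $0<m_j\le2m_n$ for $j\le n$. Since $E_{n,r}$ does not occur for $r=m_n$, we have $D(Z_n)\ge-\delta\lambda m_n^{k-1}$. Lemma~\ref{lem:drift} now gives $b(Z_n)\ge\delta\min\{\lambda m_n^{k-1},1\}$. By \eqref{eq:large} and $m_n<\rho\le\delta/2$, the correlation $m_n$ is at most half of this lower bound. This proves \eqref{eq:positive}. Its right side is positive, so the induction continues.

\emph{Step 3: Doubling.} By \eqref{eq:sandwich}, $\bar m_n\in[\alpha/2,2\rho)$ for all $n\le\tau N$. So each $\bar m_n$ lies in an interval $[2r,4r)$, where $r<\rho$ is one of $\alpha/4,\alpha/2,\alpha,\dots$. When $\bar m_n$ is in this interval, we have $m_n\ge r$, and so $\bar m_{n+1}-\bar m_n\ge\frac{\delta}{2N}\min\{\lambda r^{k-1},1\}$ by \eqref{eq:positive}. The number of indices $n\le\tau N$ with $\bar m_n\in[2r,4r)$ is therefore at most
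\[
  1+\frac{4N}\delta\Bigl(r+\frac1{\lambda r^{k-2}}\Bigr).
\]
Sum over the at most $\log_2N$ values of $r$. Both $\sum_r r$ and $\sum_r1/(\lambda r^{k-2})$ are geometric sums bounded by $2\rho$, the latter by \eqref{eq:large} and $k\ge3$. We conclude that
\[
  \tau N\le\log_2N+\frac{16\rho N}\delta=\log_2N+\frac{\tau N}2,
\]
which is false for large $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:escape}}\label{sec:escape-proof}

\begin{proof}
Put $a\doteq\lambda\sqrt{w_1}$. By \eqref{eq:fourier} and \eqref{eq:weights}, $\widehat H(\{i\})=\sqrt{w_1}\,(a\xs_i+g_i)$ and $a\ge KN^{-1/4}$. Define the \emph{revealed} and the \emph{ambiguous} coordinates by
\[
  R\doteq\{i:|g_i|<(1-\eps)a\},\qquad
  J\doteq\{i:(1-\eps)a\le|g_i|\le(1+\eps)a\}.
\]
Both sets depend only on $H_0$. On the event of Theorem~\ref{thm:warm}, the $i$-th spin of $X_0$ is the sign of a number within $\eps a$ of $a\xs_i+g_i$. So $X_0$ belongs to
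\[
  \cW\doteq\{x\in\Cube:\ x_i=\xs_i\text{ for }i\in R,\ \ x_i=\sgn(g_i)\text{ for }i\notin R\cup J\}.
\]
This set has $2^{|J|}$ elements, and it is determined by $H_0$ and $(\xs_i)_{i\in R}$.

Let $p\doteq\Prb[i\in R]$. The density of $|g_i|$ is decreasing and $\Prb[|g_i|<1]>\frac23$, so
\[
  p\ge\tfrac12\min\{a,1\}\ge2N^{-1/4},\qquad
  \Prb[i\in J]\le\frac{2\eps}{1-\eps}\,p\le3\eps p .
\]
By independence of the $g_i$, we have $\Prb[|R|<pN/2]\le e^{-pN/8}$ and $\E\,2^{|J|}\le(1+3\eps p)^N\le e^{3\eps pN}$.

Given $H_0$ and $\xs$, let $f(x)$ be the probability that the dynamics started at $x$ does not reach $\{m\ge\rho\}$ within $N$ updates. Let $\mathcal G$ be the event that \eqref{eq:gradient} holds and $|R|\ge pN/2$, and put
\[
  F\doteq\mathbf 1_{\mathcal G}\sum_{x\in\cW}f(x).
\]
The second phase uses fresh randomness, so it fails with probability at most $\Prb[X_0\notin\cW]+\Prb[\mathcal G^c]+\E F$. The first two terms are at most $e^{-c\sqrt N}$, and it remains to bound $\E F$.

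This expectation is the same for every $\xs$. Indeed, fix $\xi\in\Cube$ and let $\odot$ denote the entrywise product. Replace $\xs$ by $\xi\odot\xs$ and $H_0$ by $H_0(\xi\odot\cdot)$. This multiplies each $g_S$ by the sign $\chi_S(\xi)$, so it preserves the law of $H_0$. It leaves $R$, $J$ and $\mathcal G$ unchanged, and it multiplies the points of $\cW$ and the trajectories by $\xi$. Thus it leaves $F$ unchanged.

We may therefore compute $\E F$ with $\xs$ uniform and independent of $H_0$. Condition on a disorder in $\mathcal G$ and on $(\xs_i)_{i\in R}$. Now $\cW$ is fixed, all its points agree with $\xs$ on $R$, and the other coordinates of $\xs$ are still uniform. Proposition~\ref{prop:escape} applies to each point of $\cW$, with $\alpha\ge p/2\ge N^{-1/4}$. Hence
\[
  \E F\le\E\bigl[2^{|J|}\bigr]\,e^{-cNp^2}\le e^{3\eps pN-cNp^2}.
\]
Since $\eps=o(p)$ and $Np^2\ge\sqrt N$, the right side is at most $e^{-c\sqrt N/2}$.
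\end{proof}

\section{Persistent Strong Recovery for Every Tensor Order}\label{sec:strong}

We can now give the formal version of Theorem~\ref{thm:informal}.

\begin{theorem}[Persistent Strong Recovery]\label{thm:main}
For every $k\ge3$ and $\beta>0$ there are constants $K,C,c>0$ with the following property. Fix $\vartheta\in(0,1)$ and either setting \textup{(I)} or setting \textup{(II)} of Section~\ref{sec:prelim}. For all large $N$, all $\xs\in\Cube$ and all $\lambda\ge KN^{(k-2)/4}$,
\[
  \Prb\Bigl[\,|m(X_t)|\ge1-\frac{C\log N}{\sqrt N}\ \text{ for all }t\in\bigl[\log N,\,e^{\sqrt N/6}\bigr]\Bigr]\ge1-e^{-c\sqrt N}.
\]
For odd $k$, the absolute value can be dropped.
\end{theorem}

Under the same hypotheses, and for each fixed $\eta\in(0,\frac12)$, Theorems~6.1 and~7.1 of~\cite{DS26a} give correlation $1-N^{-\eta}$ on $[\log N,\mathrm{poly}(N)]$, with failure probability $\exp(-cN^{\min\{(1-\vartheta)/2,\,1-2\eta\}})$. The accuracy, the horizon and the probability in Theorem~\ref{thm:main} are each at least as good, so both theorems follow.

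\subsection{Boosting by Counting Mistakes}

\begin{proposition}[From Weak to Strong Recovery]\label{prop:boost}
Fix a constant $\rho\in(0,1]$, a point $\xs$, and a function $H_0$ satisfying \eqref{eq:gradient}. Start Glauber dynamics $(X_t)$ for $H_0+\Phi$ at any point with $m(X_0)\ge\rho$. With probability at least $1-2e^{-\sqrt N/6}$,
\[
  m(X_t)\ge1-\frac{C_\rho\log N}{\sqrt N}\qquad\text{for all }t\in\bigl[\tfrac12\log N,\,e^{\sqrt N/6}\bigr],
\]
where $C_\rho$ depends only on $\beta$, $k$ and $\rho$.
\end{proposition}

\begin{proof}
Call an update a \emph{mistake} if it is made from a state with $m\ge\rho/2$ and writes a spin that disagrees with $\xs$. By Lemma~\ref{lem:drift} and $\lambda^2\ge\sqrt N$, each update is a mistake with conditional probability at most $C_2/\sqrt N$ given the past, where $C_2\doteq C_1(2/\rho)^{2k-2}\ge1$. The mistakes are therefore dominated by a Poisson process of rate $C_2\sqrt N$.

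Cover $[0,e^{\sqrt N/6}]$ by at most $e^{\sqrt N/6}$ consecutive windows of length $\ell\doteq\frac12\log N$. The number of sites that receive no update in a given window is binomial with mean $Ne^{-\ell}=\sqrt N$. By Chernoff's bound, except with probability $2e^{-\sqrt N/6}$, every window contains at most $2C_2\ell\sqrt N$ mistakes and misses at most $2\sqrt N$ sites. We work on this event.

Let $t_*$ be the first time at which $m<\rho/2$, and let $t\le\min\{t_*,e^{\sqrt N/6}\}$. Every update in $[0,t]$ that writes a wrong spin is a mistake. If $t<\ell$, it follows that
\[
  m(X_t)\ge\rho-\frac{4C_2\ell}{\sqrt N}.
\]
If $t\ge\ell$, a site that is wrong at time $t$ was either missed by the previous window, or was last written by a mistake in the previous or the current window. Hence
\[
  m(X_t)\ge1-\frac{4+8C_2\ell}{\sqrt N}.
\]
Both bounds exceed $\rho/2$, so $t=t_*$ is impossible. Thus $t_*>e^{\sqrt N/6}$, and the second bound holds on the whole claimed interval.
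\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By Lemma~\ref{lem:regular}, \eqref{eq:gradient} holds except with probability $e^{-c\sqrt N}$.

Let $k$ be even. Theorem~\ref{thm:warm} gives $|m(X_0)|\ge\frac12$ except with probability $e^{-c\sqrt N}$. Condition on $H_0$ and $X_0$. Replacing $\xs$ by $-\xs$ does not change $H$, so we may assume that $m(X_0)\ge\frac12$. Proposition~\ref{prop:boost} with $\rho=\frac12$ gives the claim.

Let $k$ be odd. At least $N$ updates occur by time $2$, except with probability $e^{-N/4}$. By Theorem~\ref{thm:escape}, the second phase therefore reaches $\{m\ge\rho\}$ by time $2$, except with probability $e^{-c\sqrt N}$. Condition on $H_0$, and use the strong Markov property to apply Proposition~\ref{prop:boost} from this hitting time. The claim follows because $2+\frac12\log N\le\log N$.
\end{proof}

\appendix
\section{Proofs of Auxiliary Lemmas}\label{app}

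\subsection{Regularity of the Disorder}\label{app:regular}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
There are at most $N^k$ admissible sets, so the bound on the $g_S$ fails with probability at most $2N^ke^{-\sqrt N/2}$.

Fix $x\in\Cube$ and $y\in\R^N$. For $i\in S$ we have $\partial_i\chi_S(x)=x_i\chi_S(x)$. By Cauchy--Schwarz and \eqref{eq:weights},
\[
  \Var\langle y,\nabla H_0(x)\rangle=\sum_Sw_{|S|}\Bigl(\sum_{i\in S}x_iy_i\Bigr)^2
  \le k\sum_iy_i^2\sum_{S\ni i}w_{|S|}\le k^2\|y\|^2 .
\]
So $\nabla H_0(x)$ is a centered Gaussian vector whose covariance has all eigenvalues at most $k^2$. Diagonalizing the covariance gives $\E\exp(\|\nabla H_0(x)\|^2/(4k^2))\le2^{N/2}$. By Markov's inequality and a union bound over $x$, \eqref{eq:gradient} fails with probability at most $2^{3N/2}e^{-2N}\le e^{-N/2}$.
\end{proof}

\subsection{Concentration of Time Averages}\label{app:time-average}

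\begin{proof}[Proof of Lemma~\ref{lem:time-average}]
Put $f_0\doteq f-\E_\mu f$, so that $|f_0|\le2$, and let $\theta>0$. Take any $\varphi$ with $\E_\mu\varphi^2=1$, and write $\sigma^2\doteq\Var_\mu\varphi$. Since $f_0$ has mean zero, Cauchy--Schwarz gives
\[
  \E_\mu[f_0\varphi^2]=\E_\mu\bigl[f_0\,(\varphi-\E_\mu\varphi)(\varphi+\E_\mu\varphi)\bigr]\le4\sigma .
\]
Hence $\E_\mu[\varphi(\mathcal L+\theta f_0)\varphi]\le4\theta\sigma-\sigma^2/2\le8\theta^2$. The operator $\mathcal L+\theta f_0$ is self-adjoint on $L^2(\mu)$, so its eigenvalues are at most $8\theta^2$. The Feynman--Kac formula states that
\[
  \E\Bigl[e^{\theta\int_0^Tf_0(U_t)\,dt}\Bigm|U_0=x\Bigr]=\bigl(e^{T(\mathcal L+\theta f_0)}\mathbf 1\bigr)(x).
\]
The right side has $\mu$-average at most $e^{8\theta^2T}$, and the law of $U_0$ is at most $2\mu$. Markov's inequality with $\theta=r/16$ now bounds the upper tail by $2e^{-\theta rT+8\theta^2T}=2e^{-r^2T/32}$. Replacing $f$ by $-f$ bounds the lower tail.
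\end{proof}

\end{document}
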